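\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbf{F}}
\def\A{\mathbf{A}}
\def\Q{\mathbf{Q}}
\def\Ga{\mathbf{G}_a}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\an{\mathrm{an}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Polynomial Bogolyubov for algebraic sets]{On the polynomial Bogolyubov conjecture for algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the polynomial Bogolyubov conjecture in characteristic $2$ for dense subsets of algebraic sets of bounded complexity. The exponent and the number of summands are independent of the dimension and the degree, and the exponent may be taken arbitrarily close to the optimal value $1$. The conjecture for arbitrary sets remains open.
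\end{abstract}

\maketitle

\section{Introduction}

Gowers, Green, Manners and Tao~\cite{ggmt} proved Marton's conjecture that a set of small doubling in $\F_2^N$ is efficiently \emph{covered} by cosets of a subspace. This paper concerns a stronger statement which they left open, namely that a large subspace is \emph{contained} in a bounded sumset.

\begin{conjecture}[Polynomial Bogolyubov conjecture]\label{conj}
There are absolute constants $m$ and $C$ such that, whenever $A\subset \F_2^N$ satisfies $|A+A|\leq K|A|$, the $m$-fold sumset $mA$ contains a subspace of size $\gg K^{-C}|A|$.
\end{conjecture}

\noindent The conjecture is posed with $m=4$ in~\cite{ggmt,lovett}, and (for dense sets) with $m$ unspecified in~\cite{hkl}.

For a set $A$ of density $\alpha$, Sanders~\cite{sanders} found a subspace of codimension $O(\log^4(2/\alpha))$ in $4A$; the conjecture predicts codimension $O(\log(2/\alpha))$. The exponent $4$ was recently lowered to $3$ by Fei~\cite{fei} and by Hosseini, Kelley and Lovett~\cite{hkl}. With more summands it was lowered to $2$ in~\cite{hkl} and by Polcyn, Reiher and Schoen~\cite{prs}. The entropy method of~\cite{ggmt} gives a subspace of the conjectured size, but only with a number of summands that grows with $K$.

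We do not prove Conjecture~\ref{conj} in general. We prove it for sets of algebraic origin, and for arbitrary dense subsets of them. Say that an algebraic set $X\subset\overline{\F}_q^{\,n}$ has \emph{complexity at most $M$} if $n\leq M$ and $X$ is defined by at most $M$ polynomials of degree at most $M$.

\begin{theorem}\label{main}
Let $q$ be a power of $2$, and let $X\subset \overline{\F}_q^{\,n}$ be an algebraic set of dimension $d$ and complexity at most $M$. Let $0<\eta\leq 1$, and suppose that $A\subset X\cap\F_q^n$ satisfies $|A|\geq \eta q^d$ and $|A+A|\leq K|A|$.
\begin{enumerate}
\item[(i)] The set $16A$ contains an $\F_2$-subspace of size
\[ \gg_M \exp\bigl(-O(\log^4(2/\eta))\bigr)\,K^{-3}|A|. \]
\item[(ii)] For $0<\eps\leq 1$ there is $m=O(\eps^{-1}\log(2/\eps))$, depending only on $\eps$, such that $mA$ contains an $\F_2$-subspace of size
\[ \gg_{M,\eps} \exp\bigl(-O_\eps(\log^4(2/\eta))\bigr)\,K^{-1-\eps}|A|. \]
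\end{enumerate}
\end{theorem}

A bound with an exponent depending on $M$ would be easy. The content of the theorem is that neither the exponent nor the number of summands depends on $M$. For instance, $16A$ contains a subspace of size at least $K^{-4}|A|$ as soon as $K$ is large in terms of $M$ and $\eta$. The constants depending on $M$ come from a compactness argument, and we have no explicit values for them.

The exponent $1$ cannot be lowered for any fixed $m$. Let $\mathcal C$ be the curve $t\mapsto(t,t^3,\dots,t^{4m-1})$ and let $A=\mathcal C(\F_q)\times\F_q$, so that we may take $K=q$. Any $4m$ distinct nonzero points of $\mathcal C(\F_q)$ are linearly independent over $\F_2$, by the BCH bound. Hence $m\mathcal C(\F_q)$ is Freiman isomorphic to a Hamming ball of radius $m$, and every subspace of $mA$ has size at most $2^mK^{-1}|A|$.

\subsubsection*{Applications}
By the work of Chatzidakis, van den Dries and Macintyre~\cite{cdm}, a set defined over a finite field by a formula of bounded length is a dense subset of an algebraic set of bounded complexity. We therefore have the following.

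\begin{corollary}
Let $q$ be a power of $2$, and let $A\subset\F_q^n$ be a non-empty set defined, with parameters, by a first-order formula of length at most $M$ in the language of rings. If $|A+A|\leq K|A|$, then $16A$ contains an $\F_2$-subspace of size $\gg_M K^{-3}|A|$.
\end{corollary}

\subsubsection*{Geometric methods}
Write $G=\Ga^n$ for affine $n$-space under addition. Over an algebraically closed field we obtain the analogues of Marton's conjecture and of Conjecture~\ref{conj}, both with exponent exactly $1$.

\begin{theorem}\label{geom}
Let $X\subset G$ be an irreducible variety over an algebraically closed field, with $\dim X=d$ and $\dim(X+X)=d+\delta$.
\begin{enumerate}
\item[(i)] There is a subgroup $H$ of dimension $d$ with $\dim(X+H)\leq d+\delta$.
\item[(ii)] For every $x\in X+X$ there is a subgroup $\Gamma$ of dimension at least $d-\delta$ with $x+\Gamma\subset\overline{X+X}$.
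\end{enumerate}
\end{theorem}

In characteristic zero, linear spaces inside secant varieties are classically found from Terracini's lemma and the linearity of the fibres of the Gauss map; see~\cite{zak}. Inseparability obstructs this in characteristic $2$. We instead translate a variety by one of its own points and let that point tend to infinity. The construction of subgroups by such limits is due to Peterzil and Steinhorn~\cite{ps} in the o-minimal setting, and to Kamensky, Starchenko and Ye~\cite{ksy} over algebraically closed fields. Proposition~\ref{stab} below is a version of the dimension formula of~\cite{ksy}. We include a proof because we need to allow transcendental residue fields.

The main difficulty is that the subgroups so obtained need not be defined over the ground field. We overcome this with the Lefschetz fixed point theorem, applied to a space of valuations. The outcome is most easily stated over a pseudofinite field. Call a pair $(\ell,C)$ \emph{admissible} if it is $(2,3)$, or if for some $0<\eps\leq1$ we have
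\[ \ell=2+2\bigl\lceil \tfrac{12}{\eps}\log\tfrac{6}{\eps}\bigr\rceil,\qquad C=1+\eps. \]

\begin{theorem}\label{psf}
Let $(\ell,C)$ be admissible and let $k$ be a pseudofinite field of characteristic $p>0$. Let $X\subset G$ be a geometrically irreducible variety defined over a subfield $k_0$ of $k$, with $\dim X=d$ and $\dim(X+X)=d+\delta$, and suppose that $r:=\lceil d-C\delta\rceil\geq1$. Let $w\in X(k)^{2\ell}$ be generic over $k_0$, and put $z=w_1+\dots+w_{2\ell}$. Then there is a homomorphism $\psi\colon\Ga^r\to G$, defined over $k$ and with finite kernel, such that $z+\psi(\Ga^r)\subset\overline{2\ell X}$.
\end{theorem}

Theorem~\ref{main} is deduced from this in Appendix~\ref{finite}.

\subsubsection*{Variants and further remarks}
The proof of Theorem~\ref{main} works in any fixed characteristic $p$, with $mA$ replaced by $\frac m2A-\frac m2A$ and with implied constants depending on $p$. It does not give $m=4$. It also relies throughout on the fact that algebraic sets are closed under limits, and we know of no substitute for this for arbitrary sets.

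\subsubsection*{Notation}
Subvarieties of $G$ are closed and reduced, and \emph{subgroup} means connected reduced algebraic subgroup. In positive characteristic a subgroup need not be a linear subspace. Sumsets of varieties are formed over an algebraically closed field, and a bar over one denotes Zariski closure. Logarithms are natural. The standard facts that we use are collected in Appendix~\ref{facts} and labelled (A1)--(A7).

\section{Limits at infinity}\label{limits}

Let $k$ be a field, and let $\Omega\supset k$ be an algebraically closed field with a nontrivial valuation $|\cdot|$, of any rank, that is trivial on $k$. Write $\cO$ for the valuation ring, $\m$ for its maximal ideal and $\res\colon\cO\to\kappa$ for the residue map. For an algebraic set $W\subset G$ and a point $a\in G(\Omega)$, define the \emph{limit}
\[ W_a:=\res\bigl((W(\Omega)-a)\cap\cO^n\bigr)\subset G(\kappa). \]
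By (A1) this is an algebraic set of dimension at most $\dim W$. The following properties are immediate from the definition. If $a\in W$ then $0\in W_a$. If $a'-a\in\cO^n$ then
\begin{equation}\label{shift}
W_{a'}=W_a-\res(a'-a).
\end{equation}
If $W$ and $c$ are defined over $k$ then $W_c=W-c$. Finally,
\begin{equation}\label{add}
X_a+Y_b\subset(\overline{X+Y})_{a+b}.
\end{equation}

Say that $a$ is \emph{$r$-remote} over $k$ if no algebraic set of dimension less than $r$ defined over $k$ meets $a+\cO^n$.

\begin{proposition}\label{stab}
Let $F\subset G$ be an algebraic set defined over $k$, and let $a$ be $r$-remote over $k$. Then the stabilizer of $F_a$ in $G(\kappa)$ has dimension at least $r$.
\end{proposition}

\begin{proof}
We may assume that $r\geq 1$. Every variety over $\overline k$ lies in an algebraic set over $k$ of the same dimension, so we may also assume that $k$ is algebraically closed.

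Let $W$ be an irreducible $k$-variety of least dimension that meets $a+\cO^n$, and write $e=\dim W\geq r$. By~\eqref{shift} we may move $a$ so that it lies in
\[ B:=W(\Omega)\cap(a+\cO^n). \]
By minimality, every point of $B$ is generic on $W$ over $k$. By (A1), $W_a$ has pure dimension $e$. Since $k$ is infinite, there is a linear map $\pi\colon G\to\A^e$ over $k$ that is finite and surjective on both $W$ and $W_a$.

We claim that
\begin{equation}\label{onto}
\pi(B)=\pi(a)+\cO^e.
\end{equation}
Let $R$ be the image of $\cO[y_1,\dots,y_n]$ in the coordinate ring of $W-a$. It is a domain, and by means of $\pi$ it contains the normal domain $\cO[u_1,\dots,u_e]$. Given $v\in\cO^e$, choose a point of $W_a$ above $\res v$, and let $\mathfrak q$ be the corresponding prime of $R$. The extension $\cO[u]\subset R$ is quasi-finite at $\mathfrak q$. By Zariski's main theorem and the going-down theorem, there is a prime $\mathfrak p\subset\mathfrak q$ lying over the ideal $(u-v)$. Since $\pi$ is finite on $W$, we have $\cO\subset R/\mathfrak p\subset\Omega$. A subring of $\Omega$ that strictly contains $\cO$ has no prime lying over $\m$, so $R/\mathfrak p=\cO$. This gives a point of $(W-a)\cap\cO^n$ above $v$, and proves~\eqref{onto}.

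It follows from~\eqref{onto} that no nonzero $g\in k[u]$ has a zero in $\pi(a)+\cO^e$. By (A2),
\[ g(\pi a')/g(\pi a)\in 1+\m\qquad\text{for all }a'\in B. \]
Thus the isomorphism $k(\pi a')\to k(\pi a)$ preserves the valuation and induces the identity on residue fields, these being regarded as subfields of $\kappa$. By (A3) it extends to an isomorphism $\iota$ between the algebraic closures with the same two properties. The description of the equations of a limit in (A1) now shows that $F_{a'}=F_{\iota(a')}$.

The point $\iota(a')$ belongs to the finite set $W\cap\pi^{-1}(\pi a)$. Hence $F_{a'}$ takes only finitely many values as $a'$ ranges over $B$. By~\eqref{shift}, this says that $W_a=\res(B-a)$ is covered by finitely many cosets of the stabilizer of $F_a$. The stabilizer therefore has dimension at least $e$.
\end{proof}

For the rest of this section $k$ is algebraically closed. We take $\Omega$ to be an algebraic closure of $k(u_1,\dots,u_n)$, valued so that the $|u_i|$ are greater than $1$ and multiplicatively independent. Then $\kappa=k$.

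\begin{corollary}\label{full}
For every irreducible variety $F\subset G$ there are a point $a\in F(\Omega)$ and a subgroup $H\subset F_a$ with $\dim H=\dim F$. For every variety $Y\subset G$ we then have
\begin{equation}\label{compare}
\dim(Y+H)\leq\dim(Y+F).
\end{equation}
\end{corollary}

\begin{proof}
Let $f=\dim F$. Choose a linear map $\pi\colon G\to\A^f$ that is surjective on $F$, and a point $a\in F(\Omega)$ with $\pi(a)=(u_1,\dots,u_f)$. At any point of $\pi(a)+\cO^f$, distinct monomials have distinct absolute values, so no nonzero polynomial over $k$ vanishes there. Hence $a$ is $f$-remote.

Let $H$ be the identity component of the stabilizer of $F_a$. Since $0\in F_a$ we have $H\subset F_a$, and so $\dim H=f$ by Proposition~\ref{stab}. By~\eqref{add}, $Y+H\subset Y_0+F_a\subset(\overline{Y+F})_a$, which gives~\eqref{compare}.
\end{proof}

\begin{lemma}\label{ruling}
Let $X,Y\subset G$ be irreducible varieties and let $x\in X+Y$. Then there is a subgroup $\Gamma$ with
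\[ x+\Gamma\subset\overline{X+Y},\qquad \dim\Gamma\geq\dim X+\dim Y-\dim(X+Y). \]
Moreover $\Gamma\subset X_a$ for some $a\in X(\Omega)$.
\end{lemma}

\begin{proof}
Let $F$ be a component of the fibre $X\cap(x-Y)$. Its dimension is at least $\dim X+\dim Y-\dim(X+Y)$. Corollary~\ref{full} gives $a\in F(\Omega)$ and a subgroup $\Gamma\subset F_a\subset X_a$ with $\dim\Gamma=\dim F$. Since $x-a\in Y$, we obtain from~\eqref{add} that
\[ \Gamma\subset X_a+Y_{x-a}\subset(\overline{X+Y})_x=\overline{X+Y}-x.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
For (i), take $F=Y=X$ in Corollary~\ref{full}. For (ii), take $Y=X$ in Lemma~\ref{ruling}.
\end{proof}

\section{Plan of the rest of the proof}\label{plan}

We would like to repeat the proof of Lemma~\ref{ruling} over a pseudofinite field $k$. For this we need a remote point $a$ on the fibre $F$ that is \emph{rational}, in the sense that it has coordinates in a valued field whose residue field is regular over $k$.

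\subsubsection*{Motivating examples}
Consider first the hyperbola $X=\{y_1y_2=1\}$ and the point $a=(u,u^{-1})$, where $|u|>1$. The limit $X_a$ is the first coordinate axis. It lies in the closure of $X-X$, but it meets $X-X$ itself only at the origin. This is why we take limits of fibres and not of $X$. A coset through a generic point of the closure of a sumset cannot lie in the boundary.

Next let $N$ be the norm form of an extension of $k$ of degree $e\geq2$, and consider the hypersurface $N(y)=1$. At any rational point we have $|N(y)|=\max_i|y_i|^e$, so all rational points are bounded. Thus a geometrically irreducible variety may have no rational remote points.

Finally consider the hypersurface $N(y)=y_0$. Over $\overline k$ it becomes $y_1\cdots y_e=y_0$, so it is covered by $e$ families of lines. The Galois group permutes these families cyclically, and there is no line defined over $k$. Nevertheless there are plenty of rational remote points, since $y$ may be chosen freely.

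\subsubsection*{The two remaining steps}
The third example is typical. We show in Section~\ref{fixed} that a geometrically irreducible variety which is covered, over an algebraic closure, by cosets of dimension $r$ always has a rational $r$-remote point. Moving outwards along the cosets shows that a suitable space of valuations has the rational cohomology of a point, and so a generator of the Galois group has a fixed point on it. For related uses of topology at infinity, see~\cite{dfkx,kollar}.

We therefore take limits twice. The first limit is taken over an algebraically closed field. It shows that the fibres of the addition map on $\overline{\ell X}\times\overline{\ell X}$ are covered by large cosets; this is done in Section~\ref{common}. Such a fibre then has a rational remote point, and in Section~\ref{endgame} a second limit at that point produces the subgroup required in Theorem~\ref{psf}.

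\section{Common subgroups}\label{common}

In this section the ground field is algebraically closed.

\begin{proposition}\label{two}
Let $(\ell,C)$ be admissible, and let $X\subset G$ be irreducible with $\dim X=d$ and $\dim(X+X)=d+\delta$. For any $x,y\in\ell X$ there is a subgroup $\Gamma$ of dimension at least $d-C\delta$ such that both $x+\Gamma$ and $y+\Gamma$ lie in $\overline{\ell X}$.
\end{proposition}

\begin{proof}[Proof when $(\ell,C)=(2,3)$]
Lemma~\ref{ruling} gives subgroups $\Gamma_x\subset X_a$ and $\Gamma_y\subset X_b$ for the two points, each of dimension at least $d-\delta$. By~\eqref{add}, $\Gamma_x+\Gamma_y\subset(\overline{X+X})_{a+b}$, which has dimension at most $d+\delta$. Hence
\[ \dim(\Gamma_x\cap\Gamma_y)\geq2(d-\delta)-(d+\delta)=d-3\delta, \]
and we take $\Gamma$ to be the identity component of the intersection.
\end{proof}

For the other admissible pairs we first find a subgroup whose cosets are rapidly filled by sums of $X$. This is an algebraic counterpart of the rapid mixing theorem of Doron and Goodman~\cite{dg}.

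\begin{proof}[Proof when $C=1+\eps$]
Put $\theta=\eps/6$, and choose a subgroup $H$ that minimizes
\[ \dim(X+H)-(1-\theta)\dim H. \]
Write $h=\dim H$. By Theorem~\ref{geom}(i) the minimum is at most $\theta d+\delta$. Since $\dim(X+H)\geq\max(d,h)$, it follows that
\begin{equation}\label{start}
h\geq d-\frac{\delta}{1-\theta}\geq d-(1+2\theta)\delta,\qquad \dim(X+H)-d\leq\frac{\delta}{\theta}.
\end{equation}
Set $Y_j=\overline{jX}$ and $\Delta_j=\dim(Y_j+H)-\dim Y_j$. The generic fibre of $Y_j\to G/H$ has dimension $h-\Delta_j$, and every component of every fibre has at least this dimension. We claim that
\begin{equation}\label{decay}
\Delta_{j+1}\leq(1-\theta)\Delta_j.
\end{equation}

Let $v\in Y_j$, and let $Y'$ be a component of $Y_j\cap(v+H)$ through $v$. Corollary~\ref{full} gives a subgroup $H'\subset Y'_a\subset H$ of dimension $h'=\dim Y'\geq h-\Delta_j$. For all $u$ in a dense open subset of $X$, the fibre $X\cap(u+H')$ has dimension $h'+d-\dim(X+H')$. Fix such a $u$, and let $X'$ be a component of $X\cap(u+H)$ through $u$. Then $\dim X'\geq h+d-\dim(X+H)$. The image of $X'$ in $G/H'$ therefore has dimension at least
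\[ h-h'+\dim(X+H')-\dim(X+H)\geq\theta(h-h'), \]
where we used the minimality of $H$. By~\eqref{compare},
\[ \dim(X'+Y')\geq\dim(X'+H')\geq h'+\theta(h-h')\geq h-(1-\theta)\Delta_j. \]
The set $X'+Y'$ lies in the fibre of $Y_{j+1}\to G/H$ through $u+v$. The points $u+v$ arising in this way are dense in $Y_{j+1}$, and~\eqref{decay} follows.

Now take $j=\ell/2$. Then $(1-\theta)^{j-1}\leq\theta^2$, so $\Delta_j\leq\theta\delta$ by~\eqref{start} and~\eqref{decay}. Write $x=v+v'$ with $v,v'\in Y_j$, and apply Lemma~\ref{ruling} to components of $Y_j\cap(v+H)$ and $Y_j\cap(v'+H)$ through $v$ and $v'$. Their sum lies in a coset of $H$, so we obtain a subgroup $\Gamma_x\subset H$ of codimension at most $2\theta\delta$ in $H$ with $x+\Gamma_x\subset\overline{\ell X}$. Construct $\Gamma_y$ in the same way. Then
\[ \dim(\Gamma_x\cap\Gamma_y)\geq h-4\theta\delta\geq d-(1+6\theta)\delta=d-C\delta.\qedhere \]
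\end{proof}

\section{Fixed point argument}\label{fixed}

In this section $k$ is a perfect field of characteristic $p>0$, all of whose finite extensions are cyclic. We give $k$ the trivial valuation.

\begin{proposition}\label{rational}
Let $F\subset G$ be a geometrically irreducible variety over $k$. Let $\mathbf K$ be an algebraic closure of $k(F)$, and let $\xi\in F(\mathbf K)$ be the generic point. Suppose that $\xi+\Gamma\subset F$ for some subgroup $\Gamma$ over $\mathbf K$ of dimension at least $r\geq1$. Then there are a valued extension $E$ of $k$, whose residue field is regular over $k$, and a point $a\in F(E)$ that is $r$-remote over $k$.
\end{proposition}

\subsubsection*{Parametrizing the cosets}
By (A6) there is an injective homomorphism $\psi\colon\Ga^r\to\Gamma$. Choose $r$ coordinates that are algebraically independent on its image, and let $\pi\colon G\to\Ga^r$ be the projection onto them. Then $\pi\psi$ has finite kernel.

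We may regard $\pi\psi$ as an $r\times r$ matrix over the ring of additive polynomials over $\mathbf K$, which is a left and right principal ideal domain. This matrix annihilates no nonzero column, since the image of such a column would be an infinite subset of the kernel. It is therefore invertible over the skew field of fractions. Clearing denominators on the right, we find a matrix $\beta$ and a nonzero additive polynomial $P(t)=\sum_j c_jt^{p^j}$ with $\pi\psi\beta=P\cdot\mathrm{Id}$. Thus $\phi(t):=\xi+\psi\beta(t)$ takes values in $F$, and
\begin{equation}\label{diag}
\phi(0)=\xi,\qquad \pi\phi(t)=\pi\xi+\bigl(P(t_1),\dots,P(t_r)\bigr).
\end{equation}

For a nonzero polynomial $g\in k[u_1,\dots,u_r]$, let $D_Ig$ denote its Hasse derivatives, so that $g(u+v)=\sum_I D_Ig(u)v^I$. Say that a point $a$ \emph{avoids} $g$ if
\begin{equation}\label{avoid}
|g(\pi a)|>|D_Ig(\pi a)|\qquad\text{for all }I\neq0.
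\end{equation}
By (A2), this means that $g$ has no zero in $\pi a+\cO^r$. In particular, a point that avoids $g$ avoids every divisor of $g$. We first deal with a single polynomial and a single extension of $k$.

\begin{lemma}\label{one}
Let $g\in k[u]$ be nonzero and let $k_1/k$ be a finite extension. Then there are a valued extension $E$ of $k$, whose residue field is linearly disjoint from $k_1$, and a point $a\in F(E)$ that avoids $g$.
\end{lemma}

\begin{proof}
Let $L\subset\mathbf K$ be a finite normal extension of $k_1(F)$ containing the coefficients of $\phi$ and $P$. Let $U=F\setminus\{b=0\}$ be a smooth dense principal open subset defined over $k$. Put $U_1=U\times_k\Spec k_1$, and let $\nu\colon Z\to U_1$ be the normalization in $L$. By shrinking $U$ we may arrange that the coefficients of $\phi$ and $P$ are regular on $Z$, that the leading coefficient of $P$ is invertible on $Z$, and that $Z$ satisfies the hypothesis of Lemma~\ref{contract}. Then $\phi$ defines a morphism $Z\times\A^r\to F_{k_1}$ which agrees with $\nu$ on $Z\times\{0\}$.

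We regard $U_1$ and $Z$ as varieties over $k$ and pass to their Berkovich spaces. Let $\cU\subset U_1^\an$ be the open set defined by~\eqref{avoid}, and let $\cZ=\nu^{-1}(\cU)\subset Z^\an$. We will show that $\cU$ is non-empty and that $\nu\colon\cZ\to\cU$ is null-homotopic.

For $x\in Z^\an$ and $\rho\geq0$, let $s=s(x,\rho)\geq0$ be the unique solution of
\[ \max_j|c_j(x)|s^{p^j}=\rho. \]
It is a continuous function of $(x,\rho)$, since the leading coefficient of $P$ never vanishes. Given $f\in k_1[F]$, write $f\circ\phi=\sum_If_It^I$ with $f_I\in k[Z]$, and set
\[ |f|_{\Phi(x,\rho)}:=\max_I|f_I(x)|\,s^{|I|}. \]
By Gauss's lemma this is a multiplicative seminorm. It does not vanish at $b$, because $|b|_{\Phi(x,\rho)}\geq|b(\nu x)|>0$. We have thus defined a continuous map
\[ \Phi\colon Z^\an\times[0,\infty)\to U_1^\an,\qquad\text{with }\Phi(x,0)=\nu x. \]

The seminorm $\Phi(x,\rho)$ is the supremum over the polydisc $|t_i|\leq s$ in a sufficiently large algebraically closed valued field. Over such a field, $P$ maps the disc of radius $s$ onto the disc of radius $\rho$. Put $\gamma_J=|D_Jg(\pi\nu x)|$. Using~\eqref{diag}, and the fact that $D_JD_I$ is an integer multiple of $D_{I+J}$, we get
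\begin{equation}\label{gauss}
|g\circ\pi|_{\Phi(x,\rho)}=\max_J\gamma_J\rho^{|J|},\qquad
|D_Ig\circ\pi|_{\Phi(x,\rho)}\leq\max_J\gamma_{I+J}\rho^{|J|}.
\end{equation}
Let $I\neq0$, and consider two cases.

If $\rho>1$, then the second quantity in~\eqref{gauss} is at most $\rho^{-|I|}$ times the first. The first is positive, because some $D_Jg$ is a nonzero constant. Hence $\Phi(x,\rho)\in\cU$ for \emph{every} $x\in Z^\an$. In particular $\cU$ is non-empty.

If $\rho\leq1$ and $x\in\cZ$, then the first quantity is at least $\gamma_0$ and the second is less than $\gamma_0$. So again $\Phi(x,\rho)\in\cU$.

It follows that $\nu\colon\cZ\to\cU$ is homotopic, within $\cU$, to the restriction of the map $\Phi(\cdot,2)\colon Z^\an\to\cU$. Since $Z^\an$ is contractible by Lemma~\ref{contract}, the map $\nu\colon\cZ\to\cU$ is null-homotopic.

On the other hand, $\cU$ is the quotient of $\cZ$ by a finite group, so $\nu^*$ is injective on rational \v Cech cohomology by (A5). Therefore $\cU$ has the rational cohomology of a point.

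The cyclic group $\mathrm{Gal}(k_1/k)$ acts on the $k$-variety $U_1$ and preserves $\cU$. By (A4), $\cU$ deformation retracts equivariantly onto a compact polyhedron. A generator of the group has Lefschetz number $1$ on this polyhedron, and so it fixes some point $y\in\cU$.

Let $E$ be the completed residue field of the image of $y$ in $U^\an$, and let $a\in U(E)$ be the corresponding point. Then $a$ avoids $g$. The fibre of $U_1^\an\to U^\an$ containing $y$ is $\Spec(E\otimes_kk_1)$, and the Galois group acts transitively on it. As $y$ is fixed, $E\otimes_kk_1$ must be a field. By Hensel's lemma the same is then true with the residue field of $E$ in place of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rational}]
Order the pairs $(g,k_1)$ by divisibility and inclusion. Take an ultraproduct of the pairs $(E,a)$ given by Lemma~\ref{one}, using an ultrafilter that contains the set of successors of each pair. This gives a valued extension $E$ of $k$ and a point $a\in F(E)$ that avoids every nonzero $g\in k[u]$.

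If $W$ is defined over $k$ and $\dim W<r$, then $\pi(W)$ lies in the zero set of some such $g$. Hence $a$ is $r$-remote. Moreover, every irreducible polynomial in one variable over $k$ remains irreducible over the residue field of $E$. Since $k$ is perfect, that field is regular over $k$.
\end{proof}

\section{Endgame}\label{endgame}

\begin{proof}[Proof of Theorem~\ref{psf}]
Put $S=\overline{\ell X}$ and $T=\overline{2\ell X}$, and let $x=w_1+\dots+w_\ell$. The pair $(x,z-x)$ is generic in $S\times S$ over $k_0$. Let $k_2$ be the relative algebraic closure of $k_0(z)$ in $k$, and let $F$ be the locus of $x$ over $k_2$. The field $k_2$ is perfect and $k/k_2$ is regular, so $F$ is geometrically irreducible. It has dimension $2\dim S-\dim T$, and hence it is a component of the generic fibre $S\cap(z-S)$.

Let $\xi\in F(\mathbf K)$ be the generic point of $F$ over $k$. Then $(\xi,z-\xi)$ is also generic in $S\times S$ over $k_0$, so both $\xi$ and $z-\xi$ belong to $\ell X(\mathbf K)$. Proposition~\ref{two}, applied over $\mathbf K$, gives a subgroup $\Gamma$ of dimension at least $r$ with
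\[ \xi+\Gamma\subset S\cap(z-S). \]
The only component of this fibre that contains $\xi$ is $F$, so $\xi+\Gamma\subset F$.

Let $E$ and $a\in F(E)$ be as in Proposition~\ref{rational}, and form the limit $F_a$ in an algebraic closure $\Omega$ of $E$. Since $z-a\in S$, we have by~\eqref{add}
\[ 0\in F_a\subset S_a+S_{z-a}\subset T_z=T-z. \]
Let $H$ be the identity component of the stabilizer of $F_a$. Then $z+H\subset T$, and $\dim H\geq r$ by Proposition~\ref{stab}.

By (A1), both $F_a$ and $H$ are defined over the perfect closure $k'$ of the residue field of $E$. By (A6) there is a homomorphism $\psi\colon\Ga^r\to G$ over $k'$, with finite kernel, such that $z+\psi(\Ga^r)\subset T$. For maps of a given degree, these requirements form a constructible condition over $k$ on the coefficients of $\psi$. The extension $k'/k$ is regular, so by (A7) the condition can also be satisfied with coefficients in $k$.
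\end{proof}

\appendix

\section{Valued fields and pseudofinite fields}\label{facts}

\subsubsection*{Valued fields}
We use the notation of Section~\ref{limits}.

\smallskip\noindent (A1)
Let $W$ be irreducible of dimension $e$, and let $R$ be the image of $\cO[y]$ in the coordinate ring of $W-a$. Then $W_a$ is the set of $\kappa$-points of $\Spec(R/\m R)$. (Each such point lifts to a valued extension of $\Omega$, and hence to $\Omega$ by model completeness.) This set is either empty or of pure dimension $e$; see~\cite[Tag 00QK]{stacks}. Closure commutes with flat base change. Hence, if an algebraic set $W$ and the point $a$ are defined over a subfield $E$, then $W_a$ is cut out by the reductions of the polynomials over $\cO\cap E$ that vanish on $W-a$.

\smallskip\noindent (A2)
A polynomial $\sum_Ig_Iv^I$ over $\Omega$ has no zero in $\cO^e$ if and only if $|g_0|>|g_I|$ for all $I\neq0$.

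\smallskip\noindent (A3)
Any two extensions of a valuation to an algebraic closure are conjugate, and the decomposition group maps onto the automorphism group of the residue field extension~\cite[Chapters 3 and 5]{ep}.

\subsubsection*{Berkovich spaces}
Let $V$ be an affine variety over a trivially valued field $k$. The space $V^\an$ consists of the real multiplicative seminorms on $k[V]$ that are trivial on $k$, with the topology of pointwise convergence~\cite{berk}. It is Hausdorff, locally compact and $\sigma$-compact.

\smallskip\noindent (A4)
Suppose that a finite group acts on $V$, and that $\mathcal V\subset V^\an$ is an invariant subset defined by finitely many inequalities $|f|<|f'|$. Then $\mathcal V$ deformation retracts equivariantly onto a compact polyhedron. This is a theorem of Hrushovski and Loeser~\cite[Theorems 11.1.1 and 14.2.1]{hl}. Their retract is a piecewise linear set, and an equivariant triangulation lets one retract further onto a compact one.

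\smallskip\noindent (A5)
If $Z$ is the normalization of a normal variety $V$ in a finite normal extension of its function field, then $V^\an$ is the topological quotient of $Z^\an$ by the automorphism group of the extension. If a finite group acts on a paracompact Hausdorff space, then the quotient map is injective on \v Cech cohomology with coefficients in $\Q$~\cite[Theorem III.7.2]{bredon}.

\smallskip
The next lemma is well known in essence (compare~\cite{berk,hl}). We give a proof that does not use resolution of singularities.

\begin{lemma}\label{contract}
Let $Z\subset\A^e\times\A^N$ be an integral $k$-variety defined by $N$ equations $h(u,v)=0$, whose Jacobian matrix $\partial h/\partial v$ is invertible on $Z$. Then $Z^\an$ is contractible.
\end{lemma}

\begin{proof}
There is a unique power series $\omega=\sum_{I\neq0}\omega_I\tau^I$ over $k[Z]$ with $h(u+\tau,v+\omega)=0$. After multiplying by the inverse of the Jacobian, this equation expresses $\omega$ as a sum of terms $h_{\alpha\beta}\tau^\alpha\omega^\beta$ with $2|\alpha|+|\beta|\geq2$. Suppose that the $h_{\alpha\beta}$ are polynomials of degree at most $c$ in $(u,v)$. By induction, $\omega_I$ is then a polynomial of degree at most $c(2|I|-1)$.

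For $f\in k[Z]$ write $f(u+\tau,v+\omega)=\sum_If^{(I)}\tau^I$. Let $\mathcal K\subset Z^\an$ be compact, so that the coordinates are bounded on $\mathcal K$. By the degree bound there is $\lambda_0>0$ such that, for every $f$, we have $|f^{(I)}(x)|\lambda_0^{|I|}\to0$ uniformly on $\mathcal K$. Hence
\[ |f|_{x,\lambda}:=\max_I|f^{(I)}(x)|\lambda^{|I|},\qquad 0\leq\lambda\leq\lambda_0, \]
defines a homotopy in $Z^\an$, starting from the inclusion of $\mathcal K$. At $\lambda=\lambda_0$ these seminorms are norms, because a nonzero function on a smooth integral variety has a nonzero Taylor series at every point. Raising the norms to a power that decreases from $1$ to $0$ deforms them continuously to the trivial norm.

Thus every compact subset of $Z^\an$ is contractible within $Z^\an$. The lemma follows from (A4).
\end{proof}

\subsubsection*{Groups and pseudofinite fields}\leavevmode

\smallskip\noindent (A6)
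A subgroup of $\Ga^n$ defined over a perfect field is isomorphic over that field to a power of $\Ga$, and homomorphisms between such groups are given by additive polynomials. See~\cite[Chapters 3 and 14]{springer}.

\smallskip\noindent (A7)
An infinite ultraproduct of finite fields is pseudofinite~\cite{ax}. A pseudofinite field $k$ is perfect, its finite extensions are cyclic, and every geometrically irreducible $k$-variety has a Zariski dense set of $k$-points. In particular, $k$ is existentially closed in every regular extension. If $k_0$ is an elementary subfield, then every $k_0$-definable set is the image of the $k$-points of an algebraic set over $k_0$ under a coordinate projection with finite fibres~\cite[Section 2]{cdm}.

\section{From pseudofinite fields to finite fields}\label{finite}

Fix an admissible pair $(\ell,C)$. By a \emph{coset map} we mean a map $t\mapsto c+\psi(t)$, where $\psi\colon\Ga^r\to G$ is a homomorphism with finite kernel. To treat arbitrary dense subsets of $X$, we need the point $z$ in Theorem~\ref{psf} to be a generic point of its coset.

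\begin{lemma}\label{generic}
In the setting of Theorem~\ref{psf}, suppose that $k$ is $\aleph_1$-saturated and that $k_0$ is a countable elementary subfield. Then there are a coset map $\chi\colon\Ga^r\to T:=\overline{2\ell X}$ over $k$ and a point $t\in k^r$, generic over $k_0$ and the coefficients of $\chi$, such that $\chi(t)=z$.
\end{lemma}

\begin{proof}
Theorem~\ref{psf} gives a coset map $\chi_0$ into $T$ with $\chi_0(0)=z$. Let $D$ be a $k_0$-definable set containing $z$. We claim that $\{t\in k^r:\chi_0(t)\in D\}$ is Zariski dense.

By (A7), $D$ is the projection of a set $V(k)$, and this contains a point $(z,y)$ with $y$ algebraic over $k_0(z)$. Applying a power of Frobenius to the $y$-coordinates, we may suppose that $y$ is separable over $k_0(z)$. Since $z$ is generic in $T$, some open neighbourhood $T'$ of $(z,y)$ in its locus over $k_0$ is \'etale over $T$. The pullback of $T'$ along $\chi_0$ is \'etale over $\A^r$ and has a $k$-point above $0$. The component through that point is smooth and has a $k$-point, so it is geometrically irreducible. Its $k$-points are therefore dense, and projecting them to $\A^r$ proves the claim.

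By saturation there is $t_0\in k^r$, generic over $k_0$ and the coefficients of $\chi_0$, such that $\chi_0(t_0)$ has the same type over $k_0$ as $z$. By saturation again, there is a pair $(\chi,t)$ with the same type over $k_0$ as $(\chi_0,t_0)$ and with $\chi(t)=z$.
\end{proof}

\begin{lemma}\label{dense}
For every $M$ there is $C_0=C_0(M,\ell,C)$ with the following property. Let $q$ be a power of $2$, and let $X$ be a geometrically irreducible variety over $\F_q$ of complexity at most $M$, with $\dim X=d$ and $\dim(X+X)=d+\delta$. Let $A\subset X(\F_q)$ have size at least $\eta q^d$, where $C_0/q\leq\eta^{2\ell}\leq1$. Then $2\ell A$ has density at least $\eta^{2\ell}/C_0$ in a coset of some $\F_2$-subspace of size at least $q^{d-C\delta}/C_0$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample for each $C_0=1,2,\dots$. Then $q\to\infty$. A non-principal ultraproduct gives an $\aleph_1$-saturated pseudofinite field $k$ and a geometrically irreducible variety $X$, defined over a countable elementary subfield $k_0$. Almost all of the counterexamples have the same $d$ and $\delta$ as $X$. We have $r=\lceil d-C\delta\rceil\geq1$, since otherwise the zero subspace would do. Put $T=\overline{2\ell X}$.

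Call a morphism $\Psi\colon B\times\A^r\to T$ over $k_0$ a \emph{family} if $B$ is an irreducible quasi-affine variety and each $\Psi(b,\cdot)$ is a coset map. Say that $\Psi$ \emph{covers $z$ well} if $\Psi^{-1}(z)$ has a geometric component of dimension at least $\dim B+r-\dim T$ that is defined over the ground field. This is a first-order condition on $z$.

Let $w\in X(k)^{2\ell}$ be generic over $k_0$, with sum $z$, and take $(\chi,t)$ from Lemma~\ref{generic}. Let $B$ be a suitable open subset of the locus over $k_0$ of the coefficients of $\chi$. This gives a family in which $(\chi,t)$ is a generic point of $B\times\A^r$. The locus of $(\chi,t)$ over the relative algebraic closure of $k_0(z)$ in $k$ shows that this family covers $z$ well.

There are only countably many families, and countably many proper subvarieties of $X^{2\ell}$ over $k_0$. By saturation, there are therefore finitely many families and a dense open set $X^\circ\subset X^{2\ell}$ such that the sum of each point of $X^\circ(k)$ is well covered by one of these families. We may also assume that all non-empty fibres of the sum map on $X^\circ$ have dimension $2\ell d-\dim T$. By \L o\'s's theorem, the same holds for almost all of the counterexamples, with data of bounded complexity. Implied constants in the rest of the proof are independent of the counterexample.

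Take such a counterexample with $C_0$ large. Only $O(q^{2\ell d-1})$ tuples lie outside $X^\circ$, so the tuples in $A^{2\ell}\cap X^\circ$ have $\gg\eta^{2\ell}q^{\dim T}$ distinct sums. A single family $\Psi$ covers $\gg\eta^{2\ell}q^{\dim T}$ of these sums well. By the Lang--Weil estimate~\cite{lw}, each of them has $\gg q^{\dim B+r-\dim T}$ preimages in $B(\F_q)\times\F_q^r$. Since $|B(\F_q)|\ll q^{\dim B}$, there is $b\in B(\F_q)$ for which
\[ \#\{t\in\F_q^r:\Psi(b,t)\in2\ell A\}\gg\eta^{2\ell}q^r. \]
The map $\Psi(b,\cdot)$ is affine-linear over $\F_2$, and its fibres have size $O(1)$. Its image is thus a coset of size $\gg q^r$ in which $2\ell A$ has density $\gg\eta^{2\ell}$. This is a contradiction once $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to show that $8\ell A$ contains a subspace of size
\begin{equation}\label{goal}
\gg\exp\bigl(-O_\ell(\log^4(2/\eta))\bigr)K^{-C}|A|,
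\end{equation}
where the constants in $\gg$ and $\ll$ may depend on $M$, $\ell$ and $C$. Let $C_1$ be large in terms of these parameters. If $\eta^{2\ell}q<C_1$ then $|A|\leq q^M\leq(C_1\eta^{-2\ell})^M$, and the zero subspace satisfies~\eqref{goal}. So suppose that $\eta^{2\ell}q\geq C_1$.

The set $X$ has boundedly many geometric components, each of bounded complexity. Those that have dimension less than $d$, or are not defined over $\F_q$, contain $\ll q^{d-1}$ points of $\F_q^n$. Hence some $d$-dimensional component $X'$, defined over $\F_q$, contains a subset $A'\subset A$ of size $\gg\eta q^d$.

Write $\dim(X'+X')=d+\delta$. Outside a proper closed subset of $X'\times X'$, the fibres of addition have dimension $d-\delta$. It follows that $|A'+A'|\gg\eta^2q^{d+\delta}$. Since $|A|\ll q^d$, we have
\[ K\gg\eta^2q^\delta. \]
By Lemma~\ref{dense}, $2\ell A'$ has density $\gg\eta^{2\ell}$ in a coset of a subspace $V$ with
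\[ |V|\gg q^{d-C\delta}\gg\eta^{2C}K^{-C}|A|. \]
Finally, Sanders's theorem~\cite{sanders} states that if $D$ has density $\beta$ in a coset of $V$, then $4D$ contains a subspace of codimension $O(\log^4(2/\beta))$ in $V$. Applying this to the part of $2\ell A'$ that lies in our coset gives~\eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968), 239--271.

\bibitem{berk} V.~G.~Berkovich, Spectral theory and analytic geometry over non-Archimedean fields, Math. Surveys Monogr. 33, American Mathematical Society, 1990.

\bibitem{bredon} G.~E.~Bredon, Introduction to compact transformation groups, Academic Press, 1972.

\bibitem{cdm} Z.~Chatzidakis, L.~van den Dries and A.~Macintyre, \emph{Definable sets over finite fields}, J. reine angew. Math. \textbf{427} (1992), 107--135.

\bibitem{dfkx} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

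\bibitem{dg} D.~Doron and J.~Goodman, \emph{Low-error extractors}, preprint, arXiv:2612.49346.

\bibitem{ep} A.~J.~Engler and A.~Prestel, Valued fields, Springer, 2005.

\bibitem{fei} Y.~Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, preprint, arXiv:2611.38354.

\bibitem{ggmt} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

\bibitem{hkl} K.~Hosseini, Z.~Kelley and S.~Lovett, \emph{Improvements and barriers on the Bogolyubov--Ruzsa theorem}, preprint, arXiv:2612.03344.

\bibitem{hl} E.~Hrushovski and F.~Loeser, Non-Archimedean tame topology and stably dominated types, Ann. of Math. Stud. 192, Princeton University Press, 2016.

\bibitem{ksy} M.~Kamensky, S.~Starchenko and J.~Ye, \emph{Peterzil--Steinhorn subgroups and $\mu$-stabilizers in ACF}, J. Inst. Math. Jussieu \textbf{22} (2023).

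\bibitem{kollar} J.~Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties}, Israel J. Math. \textbf{162} (2007), 235--251.

\bibitem{lw} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{lovett} S.~Lovett, \emph{An exposition of Sanders' quasi-polynomial Freiman--Ruzsa theorem}, Theory of Computing Library Graduate Surveys \textbf{6} (2015), 1--14.

\bibitem{ps} Y.~Peterzil and C.~Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. \textbf{59} (1999), 769--786.

\bibitem{prs} J.~Polcyn, C.~Reiher and T.~Schoen, \emph{The last Schoen theorem}, preprint, arXiv:2612.02101.

\bibitem{sanders} T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{springer} T.~A.~Springer, Linear algebraic groups, 2nd ed., Birkh\"auser, 1998.

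\bibitem{stacks} The Stacks Project Authors, The Stacks Project, \url{https://stacks.math.columbia.edu}.

\bibitem{zak} F.~L.~Zak, Tangents and secants of algebraic varieties, Transl. Math. Monogr. 127, American Mathematical Society, 1993.

\end{thebibliography}
\end{document}
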